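\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\Hu}{H_\mathrm{u}}
\newcommand{\Hd}{H_\mathrm{d}}
\newcommand{\nuc}{\nu^{\mathrm{c}}}
\newcommand{\GeV}{\mbox{ GeV}}
\newcommand{\meV}{\mbox{ meV}}

\begin{document}

\title{Dirac Neutrinos from Distant Branes\\ in Type I String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Dirac neutrino masses in models motivated by Type I string theory with one large two-torus. In existing constructions the neutrino Yukawa coupling is linear in the small gauge coupling $g$ of the branes wrapping this torus. This limits the string scale to about $10^6$ GeV, unless a further small factor is put in by hand. We place the right-handed neutrinos at the fixed points of $T^2/\mathbb{Z}_2$ not occupied by the Standard Model and obtain, in closed form, a coupling of order $g^2$. The string scale rises to $10^{11}$--$10^{12}$ GeV at weak string coupling, and the same $g$ generates the $\mu$ term from the Peccei-Quinn scale. If the distant sectors are identical, the mass ratios depend only on the shape of the torus. On a rectangular torus three right-handed neutrinos obey $1/m_1^2=1/m_2^2+1/m_3^2$, so that $m_1\approx 21$ meV. With two, $m_1=0$ and $\Delta m^2_{21}/\Delta m^2_{31}$ is the squared elliptic modulus.
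\end{abstract}

\section{Introduction}

Oscillation experiments have measured both neutrino mass splittings to about one per cent \cite{NuFIT}, but we still do not know whether neutrinos are Dirac or Majorana particles. In the Dirac case the masses come from the superpotential term
\begin{equation}
(Y_\nu)_{ij}\,L_i\Hu\nuc_j\;,
\end{equation}
and one has to explain why the largest eigenvalue of $Y_\nu$ is only $3\times10^{-13}$. Known explanations use bulk neutrinos \cite{Bulk}, higher-dimensional operators \cite{Cleaver,BHSV} or D-brane instantons \cite{CL}. A small number is also needed in the coupling
\begin{equation}
\lambda\,\phi\Hu\Hd\;,
\end{equation}
if the vev of $\phi$ is to break a Peccei-Quinn (PQ) symmetry and generate the $\mu$ term.

Antusch, Eyton-Williams and King \cite{AEK}, building on \cite{EK}, traced both numbers to the gauge coupling $g_{5_1}$ of D5-branes wrapping a large torus. They took $\lambda=g_{5_1}=10^{-10}$ and obtained $Y_\nu$ by multiplying $g_{5_1}$ by free flavon ratios of order $10^{-3}$. Their model fits the neutrino masses without relating them, and it gives $\theta_{13}\approx0$, which is now excluded. More recently Casas, Ib\'a\~nez and Marchesano \cite{CIM} studied small trilinear couplings in Calabi-Yau orientifolds. They were led to two large dimensions, a Yukawa coupling equal to a small gauge coupling, and a string scale of $10$--$700$ TeV. That scale is far below the PQ scale.

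In this letter we show that the same geometry can give
\begin{equation}
Y_\nu\sim g_{5_1}^2\;,\qquad \lambda\sim g_{5_1}\;,
\end{equation}
with no need for a further small parameter. The arrangement is shown in Fig.~\ref{fig}. The Standard Model (SM) occupies one of the four fixed points of the large torus and the right-handed neutrinos occupy the others. They communicate through the Kaluza-Klein (KK) modes of the D5$_1$ branes. The relevant propagator has exactly one zero, and the orbifold puts it at the position of the right-handed neutrino. This supplies the second power of $g_{5_1}$ and raises the string scale five to six orders of magnitude above the range of \cite{CIM}. Since the propagator is known exactly, we also obtain the ratios of the neutrino masses, which neither \cite{AEK} nor \cite{CIM} calculates.

\begin{figure}[h]
\centering
\begin{picture}(300,135)(0,0)
\put(120,15){\line(1,0){55}}\put(120,125){\line(1,0){55}}
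\put(120,15){\line(0,1){110}}\put(175,15){\line(0,1){110}}
\put(120,15){\circle*{6}}\put(175,15){\circle*{6}}
\put(120,125){\circle*{6}}\put(175,125){\circle*{6}}
\put(0,12){$0$: D$5_2$ ($\Hu,\Hd,L_\alpha$)}
\put(184,12){$\omega_3$: D$5_3$ ($\nuc_3$)}
\put(184,122){$\omega_1$: D$5_3$ ($\nuc_1$)}
\put(38,122){$\omega_2$: D$5_3$ ($\nuc_2$)}
\put(137,66){D$5_1$}
\end{picture}
\caption{\small The four fixed points of the large torus. The D$5_1$ branes fill the torus, while the D$5_2$ and D$5_3$ branes are points on it.}\label{fig}
\end{figure}

Several ingredients have been used before. Small couplings transmitted from distant branes were proposed in \cite{Shine,Bulk}, and KK exchange generates neutrino masses in the F-theory models of \cite{BHSV}. The fixed points of $T^2/\mathbb{Z}_2$ were related to lepton flavour in \cite{AFL}, and four-point brane couplings on a torus were expressed through theta functions in \cite{Pol}. To our knowledge the use of the zero of the propagator, and the resulting mass formula and sum rule, are new.

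We work at the same level as \cite{AEK}. We choose a field content and derive its couplings from the string selection rules, without constructing a complete compactification. Our model accommodates the measured mixing angles but does not predict them, and it does not provide a viable model of inflation.

Section \ref{sec:rules} discusses what the selection rules imply for the string scale. Section \ref{sec:model} presents the model and its neutrino masses. Section \ref{sec:PQ} treats the $\mu$ term and inflation, and section \ref{sec:concl} concludes. The effective superpotential is derived in Appendix \ref{app:KK} and evaluated in Appendix \ref{app:ell}.

\section{Restrictions and new couplings from the selection rules}\label{sec:rules}

The compact space is an orbifold of $T_1\times T_2\times T_3$, where $T_i$ has area $(2\pi R_i)^2$ and is wrapped by the D$5_i$ branes. The superpotential of \cite{IMR,AEK} contains, up to $\mathcal{O}(1)$ factors,
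\begin{align}
W={}&g_{5_1}\left(C_3^{5_1}C^{5_15_2}C^{5_15_2}+C_2^{5_1}C^{5_15_3}C^{5_15_3}\right)\nonumber\\
&+g_{5_2}C_3^{5_2}C^{5_15_2}C^{5_15_2}+\sum_i g_{5_i}C_1^{5_i}C_2^{5_i}C_3^{5_i}\;.\label{eq:rules}
\end{align}
Here $C^{5_i}_j$ has both ends on D$5_i$ and is polarised along $T_j$, while $C^{5_i5_j}$ joins two stacks. In terms of the string scale $M_*=1/\sqrt{\alpha'}$ and the string coupling $\lambda_\mathrm{I}$,
\begin{equation}
g_{5_i}^2=\frac{2\pi\lambda_\mathrm{I}}{R_i^2M_*^2}\;,\qquad
M_p^2=\frac{8M_*^8R_1^2R_2^2R_3^2}{\lambda_\mathrm{I}^2}\;,\label{eq:couplings}
\end{equation}
with $M_p=1.22\times10^{19}$ GeV. The SM lives on D$5_2$, and as in \cite{AEK} we take $g_{5_2}^2=4\pi/24$.

Eliminating $\lambda_\mathrm{I}$, $R_1$ and $R_2$ from Eq.~(\ref{eq:couplings}) gives
\begin{equation}
R_3M_*^2=\frac{g_{5_1}g_{5_2}M_p}{4\sqrt2\,\pi}=g_{5_1}\times5.0\times10^{17}\GeV\;.\label{eq:bound}
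\end{equation}
The left-hand side is the mass of an SM gauge boson wound once around $T_3$. The SM is therefore a four-dimensional field theory at most up to this scale, whatever the radii. If $R_3M_*\ge1$, Eq.~(\ref{eq:bound}) bounds $M_*$ itself. For $g_{5_1}=Y_\nu=3\times10^{-13}$ the bound is $1.5\times10^5$ GeV, which is the result of \cite{CIM} in our conventions.

The value $M_*=10^{13}$ GeV of \cite{AEK} is reached by taking $R_2$ and $R_3$ far below the string length. The winding modes then start at $5\times10^7$ GeV. After T-duality along $T_2$ and $T_3$, which makes all radii large, the string coupling is
\begin{equation}
\frac{\lambda_\mathrm{I}}{R_2^2R_3^2M_*^4}=\frac{g_{5_2}^2}{2\pi R_3^2M_*^2}\approx3\times10^9\;.
\end{equation}
This choice thus does not give a weakly coupled theory at $M_*$. We avoid it by setting
\begin{equation}
R_2=R_3=1/M_*\;,\qquad g_{5_3}=g_{5_2}\;,\qquad\lambda_\mathrm{I}=1/12\;.\label{eq:choice}
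\end{equation}
A string scale above $10^{10}$ GeV now needs $g_{5_1}>2\times10^{-8}$. In the mechanism of \cite{AEK} one would have to compensate with flavon ratios of $10^{-5}$ or less.

The second term of Eq.~(\ref{eq:rules}) offers another route. The D$5_3$ branes are points on $T_1$ and can lie far from the SM. Their intersection states couple to $C_2^{5_1}$, while those of the SM couple to $C_3^{5_1}$. These two bulk fields pair up in the KK mass term, so their modes act as Froggatt-Nielsen messengers \cite{FN} between the two stacks. No messenger fields or masses have to be added for this purpose.

\section{Dirac neutrinos}\label{sec:model}

Let $z$ be the complex coordinate of $T_1$, with periods $\rho$ and $\rho\tau$, so that $\rho^2\,\mathrm{Im}\,\tau=(2\pi R_1)^2$. We assume that the orbifold acts on $T_1$ only as $z\to-z$. The SM sits at $z=0$, and the other fixed points are
\begin{equation}
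\omega_1=\tfrac12\rho(1+\tau)\;,\qquad\omega_2=\tfrac12\rho\tau\;,\qquad\omega_3=\tfrac12\rho\;.
\end{equation}

The Higgs doublet $\Hu$ ends on a D$5_1$ brane which we label $u$. The four doublets $L_i$ of hypercharge $-1/2$ end on four further D$5_1$ branes, $i=0,1,2,3$. Relative to $u$, these carry the four $\mathbb{Z}_2$-valued Wilson lines of the torus. The strings between $i$ and $u$ give bulk fields $\Phi_i$ and $\Phi^c_i$, which are respectively even and odd under $z\to-z$. Both obey
\begin{equation}
\Phi_i(z+2\omega_\beta)=\begin{cases}+\Phi_i(z)&i=0\mbox{ or }i=\beta\;,\\-\Phi_i(z)&\mbox{otherwise}\;.\end{cases}\label{eq:WL}
\end{equation}
Of these fields only $\Phi_0$ has a zero mode, which we call $\phi$. It couples to $\Hu L_0$ with strength $\lambda=g_{5_1}$, so we identify $L_0$ with $\Hd$. The three doublets $L_\alpha$, $\alpha=1,2,3$, have no massless bulk partner and are the leptons.

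At $\omega_\alpha$ we place two fractional D$5_3$ branes $A_\alpha$ and $B_\alpha$ with opposite $\mathbb{Z}_2$ Chan-Paton signs. They support a right-handed neutrino $\nuc_\alpha$ and two singlets $F_\alpha$ and $Z_\alpha$. The field content is given in table \ref{tab}. As in \cite{AEK}, an end on the D$5_2$ stack may carry any SM quantum numbers.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
&String state&Ends&Position&Lepton number\\\hline
$\Hu$&$C^{5_15_2}$&$(u,v)$&$0$&$0$\\
$\Hd=L_0$&$C^{5_15_2}$&$(v,0)$&$0$&$0$\\
$L_\alpha$&$C^{5_15_2}$&$(v,\alpha)$&$0$&$1$\\\hline
$\Phi_0,\ \Phi_\alpha$&$C_3^{5_1}$&$(0,u),\ (\alpha,u)$&bulk&$0,\ -1$\\
$\Phi^c_0,\ \Phi^c_\alpha$&$C_2^{5_1}$&$(u,0),\ (u,\alpha)$&bulk&$0,\ 1$\\\hline
$F_\alpha$&$C^{5_15_3}$&$(\alpha,A_\alpha)$&$\omega_\alpha$&$0$\\
$Z_\alpha$&$C_1^{5_3}$&$(A_\alpha,B_\alpha)$&$\omega_\alpha$&$0$\\
$\nuc_\alpha$&$C^{5_15_3}$&$(B_\alpha,u)$&$\omega_\alpha$&$-1$\\\hline
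$e^c_j$&$C^{5_15_2}$&$(0,v)$&$0$&$-1$\\
$\Lambda_j$&$C_3^{5_2}$&$(v,v)$&$0$&$1$\\
$\bar\chi_\alpha$&$C^{5_15_2}$&$(\alpha,v)$&$0$&$-1$\\
$X_{\alpha j}$&$C^{5_15_2}$&$(v,\alpha)$&$0$&$0$\\
$\psi$&$C_3^{5_2}$&$(v,v)$&$0$&$0$\\\hline
\end{tabular}
\caption{\small Higgs and lepton sector. A string $(p,q)$ has charge $+1$ under U(1)$_p$ and $-1$ under U(1)$_q$, and $v$ denotes the D$5_2$ stack. The last block generates the charged lepton masses.}\label{tab}
\end{table}

By Eq.~(\ref{eq:WL}), $\Phi^c_\alpha$ is odd under reflection about $\omega_\alpha$ and vanishes there. The cubic coupling of $\nuc_\alpha$ is therefore absent. However, $C_1^{5_3}$ describes the position of the D$5_3$ branes on $T_1$, so $Z_\alpha$ couples to the derivative of $\Phi^c_\alpha$. The localised superpotential is
\begin{equation}
W_\mathrm{loc}=h\sum_{i}\Phi_i(0)\,L_i\Hu+h\,\frac{2\pi g_{5_3}}{M_*^2}\sum_\alpha F_\alpha Z_\alpha\nuc_\alpha\,\partial_z\Phi^c_\alpha(\omega_\alpha)\;,\label{eq:Wloc}
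\end{equation}
where $h^2=2\pi^2R_1^2\lambda^2$. In Appendix \ref{app:KK} we derive Eq.~(\ref{eq:Wloc}) and integrate out the whole KK tower. The result is
\begin{equation}
W_\mathrm{eff}=\lambda\phi\Hu\Hd+\frac{2g_{5_3}h^2}{M_*^2}\sum_\alpha S_\alpha'(\omega_\alpha)\,F_\alpha Z_\alpha\,L_\alpha\Hu\nuc_\alpha\;,\label{eq:Weff}
\end{equation}
with $S_\alpha(z)=\sqrt{\wp(z)-\wp(\omega_\alpha)}$ and $\wp$ the Weierstrass function of $T_1$.

We now give vevs to $F_\alpha$ and $Z_\alpha$, with their D-terms cancelled at each fixed point by the Fayet-Iliopoulos terms of twisted moduli. We define
\begin{equation}
x_\alpha=g_{5_3}\,|\vev{F_\alpha}\vev{Z_\alpha}|/M_*^2\;,
\end{equation}
which is of order one for vevs at the string scale. The matrix $Y_\nu$ is diagonal, and Appendix \ref{app:ell} gives its entries in terms of the Jacobi theta constants $\vartheta_n(\tau)$:
\begin{equation}
\begin{pmatrix}|Y_1|\\|Y_2|\\|Y_3|\end{pmatrix}=\pi^2g_{5_1}^2\,\mathrm{Im}\,\tau
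\begin{pmatrix}x_1\,|\vartheta_2\vartheta_4|^2\\x_2\,|\vartheta_2\vartheta_3|^2\\x_3\,|\vartheta_3\vartheta_4|^2\end{pmatrix}.\label{eq:main}
\end{equation}
This is our main result. The overall factor inherits the $\mathcal{O}(1)$ uncertainty of Eq.~(\ref{eq:rules}), which is common to the three entries.

The quadratic dependence on $g_{5_1}$ is easy to understand. At a generic point the propagator is of order $1/R_1$ and would give $Y_\nu\sim g_{5_1}\vev F/M_*$. At its zero one needs a derivative, which costs a further factor $1/(R_1M_*)\sim g_{5_1}$. For every non-trivial Wilson line the propagator has a single, simple zero. No other position or Wilson line can therefore give a higher power with $L\Hu$ coupled directly to the bulk.

Let us turn to the scales. We set $Y_3=2.9\times10^{-13}$, neglect running and take $\tau=2i$, a value we return to below. Then $\vartheta_3\vartheta_4\simeq1$, and Eqs.~(\ref{eq:bound}), (\ref{eq:choice}) and (\ref{eq:main}) give
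\begin{equation}
g_{5_1}=\frac{1.2\times10^{-7}}{\sqrt{x_3}}\;,\qquad M_*=\frac{6\times10^{10}\GeV}{\sqrt{x_3}}\;.\label{eq:scales}
\end{equation}
Even $x_3=1$ puts the string scale five orders of magnitude above that of \cite{CIM}. There is no conflict with their analysis, which concerns trilinear couplings. To keep corrections small we use vevs of about $0.1M_*$, that is $x_3=10^{-2}$, for which
\begin{equation}
g_{5_1}=1.2\times10^{-6}\;,\qquad M_*=6\times10^{11}\GeV\;,\qquad R_1^{-1}=10^6\GeV\;.\label{eq:bench}
\end{equation}

The three distant sectors have the same local fields and interactions, up to relabelling. We shall assume that they also settle into the same local vacuum, so that $x_\alpha=x$. The mass ratios then depend on $\tau$ alone. We use $\Delta m^2_{21}=(7.45\pm0.07)\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}=(2.514\pm0.015)\times10^{-3}$ eV$^2$ \cite{NuFIT}.

Suppose first that all three fixed points are occupied. From Eq.~(\ref{eq:main}),
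\begin{equation}
\frac1{m_1^2}:\frac1{m_2^2}:\frac1{m_3^2}=|\vartheta_3|^4:|\vartheta_4|^4:|\vartheta_2|^4\;.
\end{equation}
By Jacobi's identity $\vartheta_3^4=\vartheta_4^4+\vartheta_2^4$, the three numbers $1/m_\alpha^2$ are the sides of a triangle for every $\tau$. With $m_1$ the lightest mass, the triangle inequality $1/m_1^2\le1/m_2^2+1/m_3^2$ is equivalent to
\begin{equation}
m_1^4\ \ge\ (m_2^2-m_1^2)(m_3^2-m_1^2)\;.\label{eq:ineq}
\end{equation}
On a rectangular torus the theta constants are real and the bound is saturated:
\begin{equation}
\frac1{m_1^2}=\frac1{m_2^2}+\frac1{m_3^2}\;,\qquad m_1=\left(\Delta m^2_{21}\,\Delta m^2_{31}\right)^{1/4}.\label{eq:sumrule}
\end{equation}
The measured splittings then give $\tau=1.47i$ and
\begin{equation}
(m_1,m_2,m_3)=(20.8,\ 22.5,\ 54.3)\meV\;,\qquad\textstyle\sum m_\nu=98\meV\;.
\end{equation}
For inverted ordering the corresponding inequality requires $\sum m_\nu\ge190$ meV. Eq.~(\ref{eq:sumrule}) differs from the mass sum rules familiar from flavour symmetries \cite{SumRules}, which involve the powers $\pm1$ and $\pm1/2$, and from the relation among squared masses in \cite{MMP}.

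Suppose next that there are only two right-handed neutrinos, as in \cite{AEK}, located at $\omega_1$ and $\omega_3$. One neutrino is then massless, $\sum m_\nu=59$ meV for normal ordering, and
\begin{equation}
\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\left|\frac{\vartheta_2}{\vartheta_3}\right|^4=|k(\tau)|^2\;,\label{eq:ratio}
\end{equation}
where $k$ is the elliptic modulus. The measured ratio $0.0296\pm0.0003$ fixes a rectangular torus to have $\tau=(1.998\pm0.004)\,i$, where the error is experimental only. The mild neutrino mass hierarchy thus corresponds to an aspect ratio of two.\footnote{At exactly $\tau=2i$ one has $k=3-2\sqrt2$. Eq.~(\ref{eq:ratio}) then coincides with the relation $(\sqrt{\Delta m^2_{31}}+\sqrt{\Delta m^2_{21}})/(\sqrt{\Delta m^2_{31}}-\sqrt{\Delta m^2_{21}})=\sqrt2$, found empirically by Alikhanov \cite{Alikhanov}. We have no mechanism which selects $\tau=2i$, so this is not a derivation of his relation.}

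Lepton mixing arises entirely at the SM fixed point. We adapt the messenger sector of \cite{AEK}, using doublets $\Lambda_j$ and $\bar\chi_\alpha$ and singlet flavons $X_{\alpha j}$ and $\psi$. The third term of Eq.~(\ref{eq:rules}) gives
\begin{equation}
W_e=g_{5_2}\left[\Lambda_j\Hd e^c_j+\bar\chi_\alpha\left(\psi L_\alpha+X_{\alpha j}\Lambda_j\right)\right],
\end{equation}
where the index $j$ is distinguished by U(1) factors on the D$5_2$ stack. When $\vev\psi$ is much smaller than the singular values of $\vev X$, the light doublets are the $L_\alpha$. The $\bar\chi$ equation sets $\Lambda=-\vev\psi\vev X^{-1}L$, so that
\begin{equation}
Y_e=-g_{5_2}\vev\psi\,\big(\vev X^{-1}\big)^T\;.
\end{equation}
This is a general invertible matrix. Since $Y_\nu$ is diagonal, the MNS matrix is the left-handed rotation which diagonalises $Y_e$. All measured angles, including $\theta_{13}=8.6^\circ$, can therefore be reproduced independently of the neutrino masses. The top Yukawa coupling can arise from $g_{5_2}Q_3\Hu t^c$ as in \cite{AEK}. We leave the rest of the quark sector aside.

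None of the vevs breaks lepton number, which is a combination of the brane U(1) symmetries. Majorana masses are thus absent in perturbation theory. To exclude them non-perturbatively as well we impose $B-L$, as is done in \cite{AEK}.

Finally, let us estimate the accuracy of the mass ratios. The superpotential is not renormalised, and local corrections to the kinetic terms are common to the three sectors. Power counting leaves the following relative corrections:
\begin{itemize}
\item $\mathcal{O}(g_{5_1}^2)$ from higher derivatives and bulk loops.
\item $\mathcal{O}(x)$ and $\mathcal{O}(\vev X^2/M_*^2)$ from the response of the bulk gauge fields to localised vevs. Uncancelled local D-terms would act in this way \cite{LNZ}.
\item $\mathcal{O}(y_\tau^2/g_{5_2}^2)$ from the admixture of $\Lambda_j$ in the light doublets, and a smaller effect from running.
\item $\mathcal{O}(m_\mathrm{soft}^2R_1^2)$ from supersymmetry and PQ breaking.
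\end{itemize}
For Eq.~(\ref{eq:bench}) with $\vev X\ll M_*$, $\tan\beta\lesssim10$ and $m_\mathrm{soft}\sim10$ TeV, we expect Eqs.~(\ref{eq:sumrule}) and (\ref{eq:ratio}) to hold to a few per cent.

\section{The $\mu$ term, the axion and inflation}\label{sec:PQ}

The zero mode $\phi$ plays the same role here as in \cite{AEK,EK}. We take
\begin{equation}
W=\lambda\phi\Hu\Hd+\kappa\phi N\bar N\;,
\end{equation}
where $N$ and $\bar N$ are zero modes of $C_2^{5_1}$ and $C_1^{5_1}$. They have ends $(u,w)$ and $(w,0)$, with $w$ one more D$5_1$ brane which has trivial Wilson line and opposite Chan-Paton sign. The last term of Eq.~(\ref{eq:rules}) gives $\kappa\sim g_{5_1}$. We assume that the extra U(1) gauge bosons have St\"uckelberg masses above the soft scale, so that their D-terms decouple.

As in \cite{EK} we include a trilinear soft term $A$ and a soft mass $m_0$ for $N$ and $\bar N$, and we neglect the soft mass of $\phi$. For $|N|=|\bar N|=n$ and aligned phases,
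\begin{equation}
V=V(0)+\kappa^2n^4+2\left(\kappa^2|\phi|^2-\kappa A|\phi|+m_0^2\right)n^2\;.
\end{equation}
If $A>2m_0$ the minimum lies at $|\phi|=A/2\kappa$ and $\kappa^2n^2=A^2/4-m_0^2$. Hence $\mu=\lambda A/2\kappa$ is of the order of the soft terms, and $\vev\phi$ breaks the PQ symmetry under which $\Hu\Hd$ is charged. For Eq.~(\ref{eq:bench}), $\vev\phi=10^{10}$ GeV corresponds to $\mu=12$ TeV. The PQ scale now lies below every string and winding excitation of the SM.

Eliminating $g_{5_1}$ from Eq.~(\ref{eq:main}) links the neutrino, electroweak and PQ scales:
\begin{equation}
\frac{m_3}{v_\mathrm{u}}=\pi^2x\;\mathrm{Im}\,\tau\,|\vartheta_3\vartheta_4|^2\left(\frac{\mu}{\vev\phi}\right)^2 .
\end{equation}
The corresponding relation in \cite{AEK} is linear in $\mu/\vev\phi$ and needs a small coefficient.

In \cite{AEK} the field $\phi$ also drives hybrid inflation, and this part of their proposal cannot be retained. For a quadratic slow-roll potential dominated by $V(0)$, the scalar amplitude is $\sqrt{A_s}=H/(2\pi|\eta|\phi)$ and $n_s-1\simeq2\eta$. Here $H\sim\mu\vev\phi/\bar M_p$, with $\bar M_p$ the reduced Planck mass. For $\phi\sim\vev\phi$ this gives
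\begin{equation}
|n_s-1|\sim\frac{\mu}{\pi\sqrt{A_s}\,\bar M_p}\lesssim10^{-10}\;,
\end{equation}
for their value of $\lambda$ as well as ours. The measured index is $n_s=0.965\pm0.004$ \cite{Planck}, so the perturbations must come from another sector. The neutrino masses no longer force that sector below a low string scale. By Eq.~(\ref{eq:scales}) they fix only $\sqrt x\,M_*$, and a larger $M_*$ is possible at the price of a smaller $x$.

\section{Conclusions}\label{sec:concl}

We have shown that the Type I selection rules allow a Dirac neutrino Yukawa coupling which is quadratic in the small gauge coupling of a large torus. The four $\mathbb{Z}_2$ Wilson lines of the torus distinguish the down-type Higgs from three lepton doublets. Each non-trivial Wilson line singles out one distant fixed point, at which its propagator vanishes and where we place a right-handed neutrino. The string scale is then $10^{11}$--$10^{12}$ GeV with vevs close to that scale. This compares with at most $700$ TeV in \cite{CIM}, and with a first SM winding mode at $5\times10^7$ GeV in \cite{AEK}.

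With identical distant sectors the lightest neutrino is either massless or at least as heavy as $(\Delta m^2_{21}\Delta m^2_{31})^{1/4}\approx21$ meV. A mass well inside this gap would exclude that version of the model, and neutrinoless double beta decay would exclude all versions. Cosmology already tests the two cases. DESI and CMB data give $\sum m_\nu<64$ meV in $\Lambda$CDM and $\sum m_\nu<163$ meV with evolving dark energy, at 95\% confidence \cite{DESI}. A more recent analysis moves the first limit down to about the minimum allowed by oscillations \cite{DESI2}. Within $\Lambda$CDM only the case of two right-handed neutrinos survives. The case of three requires normal ordering and a departure from $\Lambda$CDM.

The main open problem is a complete compactification, with tadpoles cancelled and with $\tau$ and the vevs stabilised. The branes $i=0,\dots,3$ look alike near the SM fixed point, and partly so near the others. The fields of table \ref{tab} will therefore in general come with partners ending on different D$5_1$ branes. Any singlets among these which carry lepton number must be absent or heavy, and the others must not acquire vevs which restore a coupling linear in $g_{5_1}$. We have assumed this in choosing the field content. It would also be interesting to find a symmetry of the SM fixed point which fixes the mixing angles.

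\appendix
\section*{Appendix}
\numberwithin{equation}{section}

\section{Integrating Out the Kaluza-Klein Modes}\label{app:KK}

Below $M_*$ the D$5_1$ branes carry a six-dimensional gauge theory in which $(\Phi_i,\Phi^c_i)$ is a hypermultiplet. We write $z=y_1+iy_2$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. With kinetic terms canonically normalised on $T_1/\mathbb{Z}_2$, the bulk superpotential is \cite{AGW}
\begin{equation}
W_\mathrm{bulk}=\int_{T_1/\mathbb{Z}_2}d^2y\;2\,\Phi^c_i\bar\partial\Phi_i=\int_{T_1}d^2y\;\Phi^c_i\bar\partial\Phi_i\;.\label{eq:bulk}
\end{equation}
This is the term $C_1^{5_1}C_2^{5_1}C_3^{5_1}$ of Eq.~(\ref{eq:rules}) with the internal derivative restored. The Wilson lines have been moved into the boundary conditions of Eq.~(\ref{eq:WL}). A zero mode is holomorphic or antiholomorphic and has periodic modulus, so it is constant. A constant is compatible with the boundary conditions and the parities only for $\Phi_0$.

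\subsection{Localised couplings}

The orbifold has area $\mathcal{A}=2\pi^2R_1^2$, so $\Phi_0=\phi/\sqrt{\mathcal{A}}+\dots$. Matching $h\,\Phi_0(0)L_0\Hu$ to $\lambda\phi\Hu\Hd$ gives $h^2=\lambda^2\mathcal{A}$. The coupling is local and a Wilson line is locally pure gauge, so $h$ is the same for all $i$. By Eq.~(\ref{eq:rules}) the same $h$ multiplies $C^{5_15_3}\Phi^cC^{5_15_3}$, with $\Phi^c$ evaluated at the position of the D$5_3$ branes.

Displacing a D$5_3$ brane by $\delta z$ gives the strings between it and its neighbour a mass $M_*^2|\delta z|/2\pi$. According to Eq.~(\ref{eq:rules}) this mass is $g_{5_3}|C_1^{5_3}|$. Hence
\begin{equation}
\delta z=2\pi g_{5_3}C_1^{5_3}/M_*^2\;.
\end{equation}
For several branes $\delta z$ is a matrix, and fields are evaluated on it by Taylor expansion \cite{Myers}:
\begin{equation}
\Phi^c(\omega+\delta z)=\Phi^c(\omega)+\delta z\,\partial_z\Phi^c(\omega)+\dots\;.\label{eq:taylor}
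\end{equation}
Tree-level couplings of the orbifold follow by restricting those of the parent theory to invariant states.

Oddness about the origin and Eq.~(\ref{eq:WL}) imply
\begin{equation}
\Phi^c_\alpha(\omega_\alpha+\xi)=-\Phi^c_\alpha(-\omega_\alpha-\xi)=-\Phi^c_\alpha(\omega_\alpha-\xi)\;.
\end{equation}
Since the parent coupling is invariant, the two $C^{5_15_3}$ states in it cannot both survive the projection if they end on the same fractional brane. They survive on branes of opposite Chan-Paton sign, as $F_\alpha$ and $\nuc_\alpha$ do in table \ref{tab}. The odd field $C_1^{5_3}$ survives precisely between such branes. Its component $Z_\alpha$ is a nilpotent matrix, so the series (\ref{eq:taylor}) stops at the linear term. This gives Eq.~(\ref{eq:Wloc}).

The form of this coupling does not depend on string details. The U(1) charges allow $F_\alpha Z_\alpha\nuc_\alpha$ to couple linearly only to $\Phi^c_\alpha$, and parity requires an odd number of derivatives. A term with $\bar\partial\Phi^c_\alpha$ vanishes at $\omega_\alpha$ by Eq.~(\ref{eq:eom}) below. A different local coefficient would thus rescale the three Yukawa couplings by a common factor.

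\subsection{The effective superpotential}

The superpotential $W_\mathrm{bulk}+W_\mathrm{loc}$ is linear in $\Phi_\alpha$, which therefore acts as a Lagrange multiplier. On the covering torus it imposes
\begin{equation}
\bar\partial\Phi^c_\alpha=h\,L_\alpha\Hu\,\delta^2(z)\;.\label{eq:eom}
\end{equation}
Since $\bar\partial(1/z)=\pi\delta^2(z)$, the solution is
\begin{equation}
\Phi^c_\alpha(z)=\frac h\pi\,L_\alpha\Hu\,S_\alpha(z)\;.\label{eq:sol}
\end{equation}
Here $S_\alpha$ obeys Eq.~(\ref{eq:WL}) and is holomorphic on the torus apart from a simple pole of unit residue at the origin. It is unique because there is no zero mode. On this solution the terms containing $\Phi_\alpha$ cancel. Inserting Eq.~(\ref{eq:sol}) into the second term of Eq.~(\ref{eq:Wloc}) gives Eq.~(\ref{eq:Weff}), with no truncation of the KK tower.

\section{Elliptic Functions and the Mass Formula}\label{app:ell}

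Let $e_\alpha=\wp(\omega_\alpha)$. On the torus, $\wp-e_\alpha$ has a double pole at $0$, a double zero at $\omega_\alpha$, and no other zeros or poles. Its square root is therefore meromorphic on $\mathbb{C}$, and we choose the sign so that it behaves as $1/z$ at the origin.

The square is even about each fixed point, so the root is even or odd there. It is odd about $0$ and $\omega_\alpha$, where it has a simple pole and a simple zero. It is even about the other two fixed points, where it is finite and non-zero. Reflection about $0$ followed by reflection about $\omega_\beta$ is translation by $2\omega_\beta$. The root is thus periodic under $2\omega_\alpha$ and antiperiodic under $2\omega_\beta$ for $\beta\ne\alpha$, as Eq.~(\ref{eq:WL}) requires. By uniqueness,
\begin{equation}
S_\alpha(z)=\sqrt{\wp(z)-e_\alpha}\;.
\end{equation}

For a general non-trivial Wilson line the propagator $S$ changes by a constant phase under each lattice translation. Then $S'/S$ is elliptic and its residues sum to zero, so $S$ has as many zeros as poles. It therefore has exactly one simple zero, as stated in section \ref{sec:model}.

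Differentiating $\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3)$ gives
\begin{equation}
S_\alpha'(\omega_\alpha)^2=\tfrac12\wp''(\omega_\alpha)=(e_\alpha-e_\beta)(e_\alpha-e_\gamma)\;,
\end{equation}
where $\alpha,\beta,\gamma$ are distinct. With our labelling of the fixed points, the standard expressions for the $e_\alpha$ \cite{DLMF} are equivalent to
\begin{equation}
e_1-e_2=\frac{\pi^2}{\rho^2}\vartheta_2^4\;,\qquad e_3-e_2=\frac{\pi^2}{\rho^2}\vartheta_3^4\;,\qquad e_3-e_1=\frac{\pi^2}{\rho^2}\vartheta_4^4\;,
\end{equation}
where $q=e^{i\pi\tau}$ and
\begin{equation}
\vartheta_2=\sum_{n\in\mathbb{Z}}q^{(n+1/2)^2}\;,\qquad\vartheta_3=\sum_{n\in\mathbb{Z}}q^{n^2}\;,\qquad\vartheta_4=\sum_{n\in\mathbb{Z}}(-1)^nq^{n^2}\;.
\end{equation}
Using $h^2=\frac12\lambda^2\rho^2\,\mathrm{Im}\,\tau$ in Eq.~(\ref{eq:Weff}) we find
\begin{equation}
|Y_\alpha|=\lambda^2x_\alpha\,\rho^2\,\mathrm{Im}\,\tau\,\big|(e_\alpha-e_\beta)(e_\alpha-e_\gamma)\big|^{1/2}\;,
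\end{equation}
which is Eq.~(\ref{eq:main}). For unequal $x_\alpha$ the triangle relation of section \ref{sec:model} holds with $1/m_\alpha^2$ replaced by $x_\alpha^2/m_\alpha^2$.

The quoted values of $\tau$ follow from the expansion $q=\epsilon+8\epsilon^2+84\epsilon^3+\dots$, with $\epsilon=k^2/16$. For two right-handed neutrinos $k^2=0.02964$, so $q=1.880\times10^{-3}$ and $\tau=1.998i$. For three, $k^2=m_1^2/m_3^2=0.1469$, so $q=9.9\times10^{-3}$ and $\tau=1.47i$.

\begin{thebibliography}{99}
\bibitem{NuFIT} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390.
\bibitem{Bulk} N.~Arkani-Hamed, S.~Dimopoulos, G.~Dvali and J.~March-Russell, hep-ph/9811448; K.~R.~Dienes, E.~Dudas and T.~Gherghetta, hep-ph/9811428.
\bibitem{Cleaver} G.~Cleaver, M.~Cveti\v{c}, J.~R.~Espinosa, L.~Everett and P.~Langacker, hep-ph/9705391.
\bibitem{BHSV} V.~Bouchard, J.~J.~Heckman, J.~Seo and C.~Vafa, arXiv:0904.1419.
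\bibitem{CL} M.~Cveti\v{c} and P.~Langacker, arXiv:0803.2876.
\bibitem{AEK} S.~Antusch, O.~J.~Eyton-Williams and S.~F.~King, hep-ph/0505140.
\bibitem{EK} O.~J.~Eyton-Williams and S.~F.~King, hep-ph/0502156.
\bibitem{CIM} G.~F.~Casas, L.~E.~Ib\'a\~nez and F.~Marchesano, arXiv:2406.14609.
\bibitem{Shine} N.~Arkani-Hamed and S.~Dimopoulos, hep-ph/9811353.
\bibitem{AFL} G.~Altarelli, F.~Feruglio and Y.~Lin, hep-ph/0610165.
\bibitem{Pol} A.~Polishchuk, \emph{Massey and Fukaya products on elliptic curves}, math/9803017.
\bibitem{IMR} L.~E.~Ib\'a\~nez, C.~Mu\~noz and S.~Rigolin, hep-ph/9812397.
\bibitem{FN} C.~D.~Froggatt and H.~B.~Nielsen, Nucl.\ Phys.\ B {\bf 147} (1979) 277.
\bibitem{SumRules} J.~Barry and W.~Rodejohann, arXiv:1007.5217; S.~F.~King, A.~Merle and A.~J.~Stuart, arXiv:1307.2901.
\bibitem{MMP} D.~Meloni, S.~Morisi and E.~Peinado, arXiv:2612.02843.
\bibitem{Alikhanov} I.~Alikhanov, arXiv:2601.18781 and arXiv:2610.06738.
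\bibitem{LNZ} H.~M.~Lee, H.~P.~Nilles and M.~Zucker, hep-th/0309195.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{DESI} W.~Elbers et al., arXiv:2503.14744.
\bibitem{DESI2} DESI Collaboration, arXiv:2607.27410.
\bibitem{AGW} N.~Arkani-Hamed, T.~Gregoire and J.~Wacker, hep-th/0101233.
\bibitem{Myers} R.~C.~Myers, hep-th/9910053.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, section 23.6.
\end{thebibliography}

\end{document}
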